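\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\title{Central limit theorems for nonlinear estimators\\ under strongly Rayleigh sampling designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a central limit theorem for general nonlinear estimators under every fixed size strongly Rayleigh sampling design. This class contains rejective, Sampford, Pareto, pivotal and determinantal sampling, as well as their stratified and multistage versions. The estimator need not be linearizable. The conditions bound the effect of adding or deleting one or two sampled units, and the condition on second differences is sharp. They involve no super-population model, no restriction on the sampling fraction and no assumed limit theorem for the Horvitz--Thompson estimator. We deduce that jackknife confidence intervals are asymptotically conservative, and we obtain a functional central limit theorem for empirical processes with sample dependent weights. Applications include nearest neighbour imputation and regression estimators with arbitrarily many auxiliary variables.
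\end{abstract}

\section{Introduction}

Asymptotic normality of a nonlinear estimator is usually established in two steps. One proves a central limit theorem (CLT), possibly a functional one, for linear statistics. Then one shows that the estimator differs from a linear statistic by a negligible remainder. In survey sampling the linear statistics are Horvitz--Thompson (HT) estimators. The functional version of this programme was developed by Boistard, Lopuha\"a and Ruiz-Gazen~\cite{BLR} for distribution functions, and in~\cite{BCC,HW} for classes of functions.

Both steps are restrictive. The first is known for particular designs, see for instance~\cite{Hajek,Berger,KR,CV}, but the general theorems in~\cite{BLR,HW} assume it. Chen~\cite{Chen} has shown that it cannot be deduced from first and second order inclusion probabilities. The second step fails for many estimators in common use. With nearest neighbour imputation, with small poststrata, or with a number of auxiliary variables comparable to the sample size, the nonlinear part of the estimator can fluctuate as much as the linear part. Design-based theory for calibration and machine learning estimators typically works under conditions that make this part negligible, see~\cite{CG,DH}. Results beyond that regime concern particular estimators and simple designs, such as regression adjustment under complete randomization~\cite{LYW}. Multistage, stratified and informative designs, as well as regression and calibration estimators, are all listed in~\cite{BLR} as directions for further work.

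For independent variables there is a general alternative to linearization. A statistic is close to normal when its first and second differences are suitably bounded. Results of this kind go back to van Zwet~\cite{vZ} and include Chatterjee's method~\cite{Ch08} and the second order Poincar\'e inequalities of~\cite{Ch09,LPS}. Their proofs perturb one input while the others are held fixed. This is impossible when the dependence is part of the design. The natural class of dependent designs is that of strongly Rayleigh measures~\cite{BBL,BJ}. For these, concentration is known for Lipschitz functions~\cite{PP}, and normal approximation is known for linear statistics~\cite{BJ,GLP,MS}. For nonlinear statistics, the limit theorems that we know concern local functionals of spatial processes and rely on decay of correlations~\cite{BYY,PDL}.

The purpose of this paper is to prove a second order Poincar\'e type inequality for all strongly Rayleigh designs. Let $T$ be any function of a sample of size $n$. Suppose that its first differences and the row sums of its matrix of second differences are of size $L$, and that this matrix has operator norm at most $K$. We show that the Wasserstein distance between $T$ and the normal law with the same mean and variance is at most
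\[
C L^{8/9}K^{1/9}n^{4/9},
\]
where $C$ is an absolute constant. In the usual situation, where $L$ is bounded and the variance is of order $n$, this gives a CLT as soon as $K=o(\sqrt n)$. The conclusion is false for $K=O(\sqrt n)$, even under simple random sampling. We also show that the ordinary jackknife yields asymptotically conservative intervals, so that inference does not require second order inclusion probabilities. To our knowledge this is the first normal approximation theorem for general nonlinear functions of a strongly Rayleigh measure.

The proof reveals the sampled units in random order and studies the conditional third cumulants that mix $T$ with functions of the next units. These satisfy a triangular system of backward recursions. The recursions lose control near the end of the sample, so we stop early, at a point where the remaining cumulant is an explicit second difference of $T$. Passing information between successive conditionings is in the spirit of Oppenheim's trickle-down theorem~\cite{Opp}. The use of zero-free regions to bound influences follows~\cite{AASV,MS}, and the final Lindeberg argument with conditional variances is in the style of Bolthausen~\cite{Bol}.

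Section~\ref{sec:notation} contains the notations and assumptions. The CLT and the result on the jackknife are stated in Section~\ref{sec:CLT}, and the functional CLT in Section~\ref{sec:FCLT}. Designs and estimators that satisfy the assumptions are given in Section~\ref{sec:examples}, and Section~\ref{sec:discussion} discusses the limits of the results. The proofs are collected in Section~\ref{sec:proofs}.

\section{Notations and assumptions}
\label{sec:notation}

Let $U=\{1,\ldots,N\}$ and let $S$ be a random subset of $U$ of fixed size $n\ge2$, with law $P$. We write $\pi_i=\PP(i\in S)>0$, $\pi_{ij}=\PP(i,j\in S)$ and $\pi(B)=\sum_{i\in B}\pi_i$. All population values are fixed. The design may depend on them in any way, so informative designs are included. Limits refer to a sequence of populations and designs with $n\to\infty$. We write $\|\cdot\|_p$ for the $L^p$ norm, $Z$ for a standard normal variable, and $C$ for absolute constants that may change from line to line.

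Our only assumption on the design is that it is \emph{strongly Rayleigh}:
\begin{itemize}
\item[(SR)] the polynomial $\cP(z)=\sum_s P(s)\prod_{i\in s}z_i$ does not vanish when $\operatorname{Im}z_i>0$ for all $i$.
\end{itemize}
The standard examples are recalled in Section~\ref{subsec:designs}.

An estimator is a real function $T$ on the subsets of $U$. We also write $T$ for $T(S)$. For $R\subset U$ define
\[
D_iT(R)=T(R\cup\{i\})-T(R\setminus\{i\}),\qquad D_{ij}T=D_iD_jT,
\]
and note that $D_{ii}T=0$. For $R\subset S$ put
\[
a(R)=\max_{i\in S}|D_iT(R)|,\qquad
b(R)=\big\|(D_{ij}T(R))_{i,j\in S}\big\|_{\mathrm{op}},\qquad
c(R)^2=\frac1{|R|}\sum_{i\in R}\Big(\sum_{j\in R}D_{ij}T(R)\Big)^2 .
\]
These quantities only involve values of $T$ on subsets of $S$, so they are observable. Let $I_1,\ldots,I_n$ be the units of $S$ in uniformly random order, let $R_k=\{I_1,\ldots,I_k\}$, and let $q=4+\log n$. For $0<L\le K$ we call $T$ \emph{$(L,K)$-stable} if, for all $n/2\le k\le n$,
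\begin{itemize}
\item[(S1)] $\|a(R_k)\|_q\le L$,
\item[(S2)] $\|c(R_k)\|_2\le L$,
\item[(S3)] $\|b(R_k)\|_4\le K$.
\end{itemize}
Condition (S1) says that no sampled unit has a large influence. Condition (S2) says that influences do not change much with the sample size, and (S3) limits the interaction between units. It is important that (S3) concerns the operator norm. In high dimensional regression this norm can be bounded while the absolute row sums are of order $\sqrt n$.

We say \emph{$K$-stable} for $(K,K)$-stable. Since $c\le b$, this holds as soon as $\|a(R_k)\|_q$ and $\|b(R_k)\|_q$ are at most $K$ for $n/2\le k\le n$.

\section{CLT's for stable estimators}
\label{sec:CLT}

Let $d_W(X,Y)$ be the supremum of $|\E f(X)-\E f(Y)|$ over 1-Lipschitz functions $f$. The following theorem is our main result.

\begin{theorem}
\label{th:main}
Suppose that (SR) holds. Let $T$ be $(L,K)$-stable, with variance $\sigma^2$. Then
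\[
d_W\big(T-\E T,\ \sigma Z\big)\le C L^{8/9}K^{1/9}n^{4/9}.
\]
In particular, $(T-\E T)/\sigma$ converges in distribution to $N(0,1)$ if $L^{8/9}K^{1/9}n^{4/9}=o(\sigma)$.
\end{theorem}

The bound depends neither on $N$ nor on the inclusion probabilities. When $\sigma^2$ is of order $n$, two sufficient conditions are
\[
L=O(1)\ \text{ and }\ K=o(\sqrt n),\qquad\text{or}\qquad K=o(n^{1/18}).
\]
The second one leaves ample room for logarithmic factors.

\begin{remark}[Sharpness]
The condition $K=o(\sqrt n)$ cannot be replaced by $K=O(\sqrt n)$. Take simple random sampling with $N=2n$, and let $y_i=1$ for half of the units and $y_i=-1$ for the others. Let $x(s)=\sum_{i\in s}y_i$ and $T(s)=\psi(x(s))$, with $\psi(x)=(n+x^2)^{1/2}$. Then $|D_iT|\le1$ and, for $i\ne j$,
\[
D_{ij}T(R)=y_iy_j\psi''(x(R))+O(1/n).
\]
Since $|\psi''|\le n^{-1/2}$ and $|x\psi''(x)|\le1$, the estimator is $(C,C\sqrt n)$-stable. Its variance is of order $n$, but $T/\sqrt n$ converges to $(1+Z^2/2)^{1/2}$, which is not normal.
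\end{remark}

To use Theorem~\ref{th:main} one needs an estimate of $\sigma^2$. Many strongly Rayleigh designs have $\pi_{ij}=0$ for some pairs, and then even the HT estimator has no unbiased variance estimator. Consider instead the jackknife
\[
\widehat V=\sum_{i\in S}\Big(T(S\setminus\{i\})-\frac1n\sum_{j\in S}T(S\setminus\{j\})\Big)^2 .
\]
The definition of $T$ on sets of size different from $n$ may include a rescaling of the weights, provided that $T$ remains stable.

\begin{theorem}
\label{th:jack}
Under the conditions of Theorem~\ref{th:main},
\[
(\E\widehat V)^{1/2}\ge\sigma-L\qquad\text{and}\qquad \E|\widehat V-\E\widehat V|\le CK^2\sqrt n .
\]
If $L^{8/9}K^{1/9}n^{4/9}+Kn^{1/4}=o(\sigma)$, then for every $z>0$,
\[
\liminf_{n\to\infty}\PP\big(|T-\E T|\le z\widehat V^{1/2}\big)\ge\PP(|Z|\le z).
\]
\end{theorem}

The first inequality is the analogue of the Efron--Stein inequality~\cite{ES}, and is a direct consequence of the spectral gap in~\cite{ALOV}. The theorem justifies, on the conservative side, the common practice of analysing a complex sample as if it had been drawn with replacement. The classical justification of the jackknife in surveys~\cite{KR} treats smooth functions of finitely many means.

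\section{FCLT's for weighted empirical processes}
\label{sec:FCLT}

Most estimators of a distribution function have the form
\[
\widehat{\mathbb F}(t)=\frac1n\sum_{i\in S}w_i(S)\ind_{\{y_i\le t\}},\qquad t\in\mathbb R .
\]
The choice $w_i=n/(N\pi_i)$ gives the HT estimator studied in~\cite{BLR}. After poststratification or calibration, the weights depend on the sample. Let
\[
\mathbb X_N=\sqrt n\,(\widehat{\mathbb F}-\E\widehat{\mathbb F}),\qquad
\Pi_N(t)=\frac1n\sum_{i\in U}\pi_i\ind_{\{y_i\le t\}},\qquad
T_B(s)=\sum_{i\in s\cap B}w_i(s),\quad B\subset U .
\]
We impose the following conditions.
\begin{itemize}
\item[(W1)] For some $K=o(n^{1/18})$, every $T_B$ is $K$-stable and $\|\max_{i\in S}|w_i(S)|\|_q\le K$.
\item[(W2)] There are constants $K_0$ and $\theta>1/2$ such that $\E\sum_{j\in S}\{D_jT_B(S)\}^2\le K_0\,n\,(\pi(B)/n)^\theta$ for all $B\subset U$.
\item[(W3)] The functions $\Pi_N$ converge uniformly, and the covariance function of $\mathbb X_N$ converges pointwise to some $\Sigma$.
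\end{itemize}
Conditions (W1) and (W2) only concern the weights. Condition (W3) serves to identify a limit.

\begin{theorem}
\label{th:FCLT}
Suppose that (SR) and (W1)--(W3) hold. Then $\mathbb X_N$ converges weakly in $\ell^\infty(\mathbb R)$ to a tight mean zero Gaussian process with covariance function $\Sigma$.
\end{theorem}

In contrast with~\cite{BLR}, no CLT is assumed, and the process need not be asymptotically equivalent to any HT process.

\section{Examples}
\label{sec:examples}

\subsection{Sampling designs}
\label{subsec:designs}

Condition (SR) holds for simple random, rejective, Sampford and Pareto sampling, and for pivotal sampling in a fixed order~\cite{BJ}. It also holds for fixed size determinantal designs, which include uniform spanning trees~\cite{BBL}.

\emph{Stratified designs.} Independent selection in strata multiplies the polynomials $\cP$. Hence (SR) is preserved, whatever the number and the sizes of the strata.

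\emph{Multistage designs.} Suppose that clusters are selected by a design that satisfies (SR). Within each selected cluster $v$, independently, a subsample $u$ is drawn with probability $p_v(u)$. This subsampling is arbitrary and may include further stages and nonresponse. Regard the pairs $(v,u)$ as units. The new polynomial is obtained by substituting $\sum_up_v(u)z_{v,u}$ for $z_v$, so (SR) holds again. Theorems~\ref{th:main} and~\ref{th:jack} apply with $n$ equal to the number of selected clusters, and $\widehat V$ is the jackknife that deletes one cluster at a time.

\emph{Random sample sizes.} A strongly Rayleigh design of random size becomes one of fixed size $N$ after adding $N$ dummy units \cite[Theorem~4.2]{BBL}. The results then apply with $n=N$.

\subsection{Local estimators}

Give each unit $i$ a neighbourhood $\cN_i\subset U$ that contains $i$, and let $\cN_j^*=\{i:j\in\cN_i\}$. Suppose that for some $\ell\ge1$,
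\begin{equation}
\label{eq:nbhd}
\pi(\cN_i)\le\ell\quad\text{and}\quad\pi(\cN_i^*)\le\ell,\qquad i\in U .
\end{equation}
This bounds the expected number of sampled neighbours. The neighbourhoods themselves may be arbitrarily large.

\begin{proposition}
\label{prop:local}
Suppose that (SR) and \eqref{eq:nbhd} hold.
\begin{itemize}
\item[(i)] For arbitrary functions $\phi_i,\psi_i$ with values in $[-1,1]$, the estimator
\[
T(s)=\sum_{i\in s}\phi_i(s\cap\cN_i)+\sum_{i\in U}\pi_i\,\psi_i(s\cap\cN_i)
\]
is $K$-stable with $K=C(\ell+\log n)^2$.
\item[(ii)] If $w_i(s)$ only depends on $s\cap\cN_i$, and if $\ell$ and the weights are uniformly bounded, then (W1) and (W2) hold.
\end{itemize}
\end{proposition}

Suppose that the study variable is bounded and that
\begin{equation}
\label{eq:C1}
\pi_i\ge\lambda n/N,\qquad i\in U,
\end{equation}
for a constant $\lambda>0$. This is the lower bound in condition (C1) of~\cite{BLR}. After multiplication by a constant times $n/N$, part~(i) covers the estimator of a total under nearest neighbour imputation with search regions $\cN_i$. It also covers model-assisted estimators with any bounded local predictor. Part~(ii) covers poststratification with cells of bounded expected sample size, since the weights are then at most $\ell/\lambda$.

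No geometry is needed, and the neighbourhoods need not be related to the dependence in the design. For example, a count of local patterns in the uniform spanning tree of any connected graph of bounded degree is asymptotically normal as soon as $n^{8/9}=o(\sigma^2)$. Here $a$ and $b$ are bounded, so Theorem~\ref{th:main} applies directly.

\subsection{Regression and calibration with many auxiliary variables}

Let $x_i\in\mathbb R^p$ be auxiliary vectors that include an intercept. Let $H$ be the $N\times N$ orthogonal projection onto the span of the auxiliary variables. The regression estimator of $t_y=\sum_{i\in U}y_i$ that uses the population Gram matrix is
\[
\widehat t(s)=2\sum_{i\in s}\frac{y_i}{\pi_i}-\sum_{i,j\in s}\frac{H_{ij}y_j}{\pi_i\pi_j}.
\]
Let $\widetilde t$ be obtained by replacing $\pi_i\pi_j$ by $\pi_{ij}$, where $\pi_{ii}=\pi_i$. The columns of $H$ sum to one, so $\E\widetilde t=t_y$.

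\begin{proposition}
\label{prop:reg}
Suppose that (SR) holds, that $|y_i|\le1$, and that $\pi_{ij}\ge\pi_*>0$ for all $i,j$. Then $\widehat t$ and $\widetilde t$ are $K$-stable with $K=C_*(\sqrt{\log n}+\max_i|(Hy)_i|)$, where $C_*$ only depends on $\pi_*$.
\end{proposition}

Thus, if $\pi_*$ is fixed, the fitted values are bounded and $n^{8/9}\log n=o(\sigma^2)$, then $\widetilde t$ is asymptotically normal and the jackknife interval is asymptotically conservative for $t_y$. There is no condition on $p$ or on the leverages. An estimator of this type was analysed under complete randomization in~\cite{LYW}.

Next consider the penalized version of the calibration estimator of~\cite{DS}. Let $\Lambda$ be positive definite with $x_i^t\Lambda^{-1}x_i\le\pi_i/4$ for all $i$. For $s\subset U$ put $\mathbf M=\Lambda+\sum_{j\in s}x_jx_j^t/\pi_j$, and define the calibration factors and the residuals
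\[
g_i=1+\Big(\sum_{j\in U}x_j-\sum_{j\in s}\frac{x_j}{\pi_j}\Big)^t\mathbf M^{-1}x_i,\qquad
e_i=y_i-x_i^t\mathbf M^{-1}\sum_{j\in s}\frac{x_jy_j}{\pi_j}.
\]
Let $h$ be the operator norm of the matrix $\mathbf H=(x_i^t\mathbf M^{-1}x_j/\sqrt{\pi_i\pi_j})_{i,j\in S}$.

\begin{proposition}
\label{prop:cal}
Suppose that \eqref{eq:C1} holds and let $T(s)=(n/N)\sum_{i\in s}g_iy_i/\pi_i$. Then for all $R\subset S$,
\[
a(R)+b(R)\le C\lambda^{-1}(1+h)\max_{i\in S}|g_i|\,\max_{i\in S}|e_i|,
\]
where the right hand side is evaluated at $s=R$.
\end{proposition}

Hence, for any $p$, stability reduces to moment bounds on $h$, on the largest calibration factor and on the largest residual.

\section{Discussion}
\label{sec:discussion}

The results describe fluctuations around $\E T$. They give inference on a population parameter when the estimator is unbiased, as is $\widetilde t$, or when its bias is $o(\sigma)$. For imputed and calibrated estimators the bias has to be studied separately. The jackknife may overestimate the variance substantially when the design is efficient.

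We do not expect the exponent $4/9$ to be optimal. It comes from stopping before the end of the sample, and for linear statistics much better rates are available~\cite{MS}. We leave open whether a $K$-stable estimator is always within $K$ times a power of $\log n$ of the normal law.

Systematic sampling and the cube method do not satisfy (SR) in general and are not covered. The proof of Theorem~\ref{th:main} uses (SR) only through a coupling, a spectral gap, and a bound on the effect of one unit on conditional covariances. It extends to any design for which these hold after conditioning and subsampling.

\section{Proofs}
\label{sec:proofs}

Throughout, $P$ satisfies (SR). We use the following published facts.
\begin{itemize}
\item[(P1)] The operators $\partial/\partial z_l$ and $\sum_l\partial/\partial z_l$ preserve (SR). Hence (SR) holds for the law of $S\setminus R$ given $R\subset S$, and for the law of $R_k$. Moreover, the inclusion indicators are negatively associated. See~\cite{BBL}.
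\item[(P2)] For each $l$ there is a coupling of $S\sim P$ and $S'\sim P(\cdot\mid l\in S)$ such that $S'\setminus\{l\}\subset S$. This is the stochastic covering property, see~\cite{PP}.
\item[(P3)] For every function $\Phi$, $\Var\Phi(S)\le n\,\E\Var(\Phi(S)\mid R_{n-1})$. This is the spectral gap in \cite[Theorem~1.1]{ALOV}. It applies because $\cP$ is strongly log-concave~\cite{Gur}.
\end{itemize}
From (P3), for every function $\Phi$ on subsets,
\begin{equation}
\label{eq:poincare}
\Var\Phi(S)\le n\,\E\{\Phi(S)-\Phi(R_{n-1})\}^2=\E\sum_{i\in S}\{D_i\Phi(S)\}^2 .
\end{equation}
Fact (P3) also says that conditional expectation given $R_{n-1}$ has squared norm at most $1-1/n$ on centered functions of $S$. Its adjoint has the same norm, so that
\begin{equation}
\label{eq:dual}
\Var\Phi(R_{n-1})\le n\,\E\Var(\Phi(R_{n-1})\mid S).
\end{equation}
Negative association gives $\PP(B\subset S)\le\prod_{i\in B}\pi_i$. It also implies that a linear statistic with coefficients of one sign has a moment generating function no larger than under independence. Consequently, for $p\ge1$,
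\begin{equation}
\label{eq:NA}
\big\||S\cap B|\big\|_p\le C(\pi(B)+p),\qquad
\Big\|\sum_iu_i(\ind_{\{i\in S\}}-\pi_i)\Big\|_p\le C\sqrt p\,\Big(\sum_iu_i^2\Big)^{1/2}.
\end{equation}

A subscript $R$, with $|R|=j$, denotes conditioning on $R_j=R$. We then write
\[
r=n-j,\qquad (I,I',I'')=(I_{j+1},I_{j+2},I_{j+3}).
\]
Given $R_j=R$, the set $S\setminus R$ has its law given $R\subset S$, and $I,I',I''$ are its first units in a random order. A bar denotes centering under $\E_R$. The third joint cumulant is $\kappa_R(X,Y,Y')=\E_R[\bar X\bar Y\bar Y']$. Finally, $\cG$ is the set of functions from $U$ to $[0,1]$.

\begin{lemma}
\label{lem:next}
Let $r\ge3$ and $g,h\in\cG$.
\begin{itemize}
\item[(i)] $\E_R[g(I')\mid I]$ equals a constant minus $\widetilde g(I)/(r-1)$, for some $\widetilde g\in\cG$.
\item[(ii)] $\Cov_R(g(I'),h(I'')\mid I)$ takes its values in an interval of length $15/\{(r-1)(r-2)\}$.
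\end{itemize}
\end{lemma}

\begin{proof}
By (P1) we may assume that $R$ is empty and $n=r$. Write $\Sigma_g=\sum_{i\in S}g(i)$. In the coupling (P2), the set $S'\setminus\{l\}$ is obtained from $S$ by removing one unit $J$. Hence
\[
(r-1)\E[g(I')\mid I=l]=\E\Sigma_g-\E g(J),
\]
which proves (i).

Fix $l$ and let $\varrho=\cP/\partial_l\cP$. If all $z_i$ lie in the upper half plane, then $\partial_l\cP(z)\ne0$ by (P1). Since $\cP$ is affine in $z_l$, we have $\varrho(z)=z_l-z^*$, where $z^*$ is the root of $\cP$ in this variable. By (SR), $\operatorname{Im}z^*\le0$, so that $\operatorname{Im}\varrho(z)>0$. As $\varrho$ is homogeneous of degree one, it follows that $\operatorname{Re}\varrho(z)>0$ when all $\operatorname{Re}z_i>0$. Therefore, for $f:U\to[-1,1]$, the function
\[
u(\zeta)=\log\varrho\big(e^{\zeta f(1)},\ldots,e^{\zeta f(N)}\big)
\]
is analytic for $|\zeta|<\pi/2$ and satisfies $|\operatorname{Im}u|<\pi/2$. The second Fourier coefficient of $\operatorname{Im}u$ on circles around zero gives $|u''(0)|\le8/\pi<3$. Up to an affine function, $u$ is the difference of the cumulant generating functions of $\Sigma_f$ under $P$ and under $P(\cdot\mid l\in S)$. Thus
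\[
|\Var(\Sigma_f\mid l\in S)-\Var\Sigma_f|\le3 .
\]
Taking $f=(g\pm h)/2$ shows that $\Cov(\Sigma_g,\Sigma_h\mid l\in S)$ varies with $l$ by at most 12. By exchangeability, this covariance equals
\[
(r-1)\Cov(g(I'),h(I')\mid I=l)+(r-1)(r-2)\Cov(g(I'),h(I'')\mid I=l).
\]
By (i), applied to $gh$, $g$ and $h$, the first term varies by at most 3. This proves (ii).
\end{proof}

In the next four lemmas $T$ is $(L,K)$-stable, $m$ is an integer with $4\le m\le n/4$, and
\[
k=n-m,\qquad X=T(R_k).
\]
We first show that little is lost by discarding the last $m$ units.

\begin{lemma}
\label{lem:thin}
We have $\Var T\le nL^2$, $\Var X\le nL^2$ and $\Var(T-X)\le5mL^2$.
\end{lemma}

\begin{proof}
The first two bounds follow from \eqref{eq:poincare}, applied to $S$ and to $R_k$. Given $S$, the set $S\setminus R_k$ is a simple random sample of size $m$. Applying \eqref{eq:poincare} to it gives
\[
\E\Var(X\mid S)\le m\,\E a(R_k)^2\le mL^2 .
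\]
It remains to bound the variance of $\E[T-X\mid S]=\Phi(S)$. Here $\Phi=T-T^\circ$, and $T^\circ(s)$ is the average of $T$ over the sets obtained by deleting $m$ units from $s$.

Let $S^-=S\setminus\{I_1\}$, and let $\E'$ denote expectation given $(S,I_1)$. Then
\[
T^\circ(S^-)=\E'T(R_k\setminus\{I_1\}),\qquad
T^\circ(S)=\frac kn\E'T(R_k)+\frac mn\E'T(R_{k+1}\setminus\{I_1\}).
\]
Therefore
\begin{align*}
\Phi(S)-\Phi(S^-)={}&\E'\big[D_{I_1}T(R_n)-D_{I_1}T(R_k)\big]\\
&-\frac mn\E'\big[D_{I_{k+1}}T(R_{k+1})-D_{I_1}T(R_{k+1})\big].
\end{align*}
The second term has $L^2$ norm at most $2mL/n$. The first equals $\sum_{t=k+1}^n\E'D_{I_1I_t}T(R_t)$. Given $(S,I_1,R_t)$, the unit $I_t$ is uniform on $R_t\setminus\{I_1\}$. So the $t$-th summand is
\[
\frac1{t-1}\,\E'\sum_{j\in R_t}D_{I_1j}T(R_t).
\]
Since $I_1$ is uniform on $R_t$, (S2) bounds its $L^2$ norm by $L/(t-1)$. Hence $\|\Phi(S)-\Phi(S^-)\|_2\le4mL/n$, and \eqref{eq:poincare} gives $\Var\Phi(S)\le16m^2L^2/n\le4mL^2$.
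\end{proof}

For $0\le j\le k$ let $M_j=\E[X\mid R_j]$ and $V_j=\Var(X\mid R_j)$. Conditioning on $(I_1,\ldots,I_j)$ gives the same quantities, so $(M_j)$ is a martingale. For $j<k$ put
\[
\delta_j=M_{j+1}-M_j,\qquad\gamma_j=V_{j+1}-V_j,\qquad
\rho_j=|\delta_j|+|V_{j+1}^{1/2}-V_j^{1/2}| .
\]
Given $R_j=R$, these are functions of $I$, with $\E_R\delta_j=0$ and $\E_R(\gamma_j+\delta_j^2)=0$.

\begin{lemma}
\label{lem:incr}
We have $\|\rho_j\|_q\le4L$. With $\tau=4e^3L$,
\begin{equation}
\label{eq:trunc}
\E\big[\rho_j^p\ind_{\{\rho_j>\tau\}}\big]\le\tau^pn^{-3},\qquad0\le p\le4 .
\end{equation}
\end{lemma}

\begin{proof}
Let $a^\circ(s)=\max_{i\in s}|D_iT(s)|$, so that $a^\circ(R_k)\le a(R_k)$. Apply (P2) to the law of $R_k\setminus R$ given $R_j=R$. This couples a set $s$, distributed as $R_k$ given $R_j=R$, with a set $s'$, distributed as $R_k$ given $R_j=R$ and $I=l$. The two sets differ by at most one exchange of units. Hence
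\[
|T(s')-T(s)|\le a^\circ(s')+a^\circ(s).
\]
The means of $T(s')$ and $T(s)$ differ by at most $\|T(s')-T(s)\|_2$, and so do their standard deviations. Thus
\[
\rho_j\le2\,\E[a^\circ(R_k)^2\mid R_{j+1}]^{1/2}+2\,\E[a^\circ(R_k)^2\mid R_j]^{1/2}.
\]
Jensen's inequality and (S1) give the first claim. The left hand side of \eqref{eq:trunc} is at most $\tau^p(4L/\tau)^q=\tau^pe^{-3q}$.
\end{proof}

We now come to the two recursions. For $|R|=j$ define
\begin{align*}
\cA(R)&=\sup_{g,h\in\cG}|\kappa_R(X,g(I),h(I'))|,&&j\le k-2,\\
\cB(R)&=\sup_{g\in\cG}|\kappa_R(X,X,g(I))|,&&j\le k-1 .
\end{align*}
We repeatedly use that $X$ is a symmetric function of $I_1,\ldots,I_k$.

\begin{lemma}
\label{lem:A}
For $j\le k-2$, we have $\alpha_j:=\E\cA(R_j)\le CKr^2/m^3$.
\end{lemma}

\begin{proof}
First let $j=k-2$, so that $r=m+2$. Then
\[
X=T(R)+D_IT(R)+D_{I'}T(R)+D_{II'}T(R).
\]
By Lemma~\ref{lem:next}(i), $|\E_R[\overline{h(I')}\mid I]|\le1/(r-1)$. Hence
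\[
|\kappa_R(D_IT(R),g(I),h(I'))|\le2\,\E_Ra(R)/(r-1),
\]
and the same bound holds for $D_{I'}T(R)$. Given $R$ and $S$, the pair $(I,I')$ is uniform on the ordered pairs of distinct units of $S\setminus R$. So for functions $g_0,h_0$ bounded by one in absolute value,
\[
\big|\E_R[D_{II'}T(R)\,g_0(I)h_0(I')]\big|\le\frac{r\,\E_Rb(R)}{r(r-1)} .
\]
We apply this to the centered versions of $g$ and $h$, and to constants. It follows that
\[
|\kappa_R(D_{II'}T(R),g(I),h(I'))|\le2\,\E_Rb(R)/(r-1).
\]
Altogether, $\alpha_{k-2}\le6K/m$.

Now let $j\le k-3$. By symmetry, $\kappa_R(X,g(I),h(I'))=\kappa_R(X,Y,Y')$, where $Y=g(I')$ and $Y'=h(I'')$. For any variable $W$ write $W_1=\E_R[W\mid I]$ and $W_2=W-W_1$. Note that $\bar X_1=\delta_j$. By multilinearity,
\begin{align*}
\kappa_R(X,Y,Y')={}&\kappa_R(X_2,Y_2,Y_2')+\kappa_R(X_1,Y_2,Y_2')\\
&+\kappa_R(X,Y_1,Y')+\kappa_R(X,Y,Y_1')-\kappa_R(X,Y_1,Y_1').
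\end{align*}
We bound the five terms in absolute value.
\begin{itemize}
\item The first is the mean of the cumulant of $(X,Y,Y')$ given $I$. It is at most $\E_R\cA(R\cup\{I\})$.
\item The second equals $\E_R[\delta_j\Cov_R(Y,Y'\mid I)]$. Since $\E_R\delta_j=0$, Lemma~\ref{lem:next}(ii) bounds it by $C\,\E_R|\delta_j|/r^2$.
\item By Lemma~\ref{lem:next}(i), the third equals $-\kappa_R(X,\widetilde g(I),h(I''))/(r-1)$. By symmetry it is at most $\cA(R)/(r-1)$. The same holds for the fourth.
\item The last cumulant equals $\E_R[\delta_j\bar Y_1\bar Y_1']$, which is at most $\E_R|\delta_j|/(r-1)^2$.
\end{itemize}
Take the supremum over $g,h$ and then the expectation. Lemma~\ref{lem:incr} gives
\[
\frac{r-3}{r-1}\,\alpha_j\le\alpha_{j+1}+\frac{CL}{r^2},
\]
and therefore
\[
\frac{\alpha_j}{(r-1)(r-2)}\le\frac{\alpha_{j+1}}{(r-2)(r-3)}+\frac{CL}{r^4}.
\]
Summing up to $j=k-2$ bounds the left hand side by $6K/m^3+CL/m^3$.
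\end{proof}

\begin{lemma}
\label{lem:B}
For $j\le k-1$, we have $\E|\gamma_j|\le CLK(n/m)^3$.
\end{lemma}

\begin{proof}
Since $\E_R[\bar X^2\mid I]=V_{j+1}+\delta_j^2$, we have
\[
\kappa_R(X,X,g(I))=\E_R[(\gamma_j+\delta_j^2)g(I)].
\]
As $\gamma_j+\delta_j^2$ has mean zero, $\cB(R)=\frac12\E_R|\gamma_j+\delta_j^2|$. So it suffices to prove the stated bound for $\beta_j=\E\cB(R_j)$. For $j=k-1$ we have $\bar X=\delta_j$, and hence $\beta_{k-1}\le\E\delta_{k-1}^2\le16L^2$.

Let $j\le k-2$ and $Y=g(I')$, so that $\kappa_R(X,X,g(I))=\kappa_R(X,X,Y)$. We use the notation of the previous proof. From $\bar X=X_2+\delta_j$ and $\E_R[Y_2\mid I]=0$,
\begin{align*}
\kappa_R(X,X,Y)&=\kappa_R(X,X,Y_1)+\E_R[X_2^2Y_2]+2\,\E_R[\delta_j\bar XY_2]\\
&=\kappa_R(X,X,Y_1)+\E_R[X_2^2Y_2]+2\kappa_R(X,\delta_j,Y)-2\,\E_R[\delta_j^2\bar Y_1].
\end{align*}
By Lemma~\ref{lem:next}(i), the first term is at most $\cB(R)/(r-1)$ in absolute value, and the last is at most $2\,\E_R\delta_j^2/(r-1)$. The second is the mean of a cumulant given $I$, so it is at most $\E_R\cB(R\cup\{I\})$.

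For the third term, split $\delta_j$ according to whether $|\delta_j|\le\tau$. The bounded part is a function of $I$ with values in $[-\tau,\tau]$. With the Cauchy--Schwarz inequality for the other part,
\[
|\kappa_R(X,\delta_j,Y)|\le2\tau\cA(R)+V_j^{1/2}\,\E_R\big[\delta_j^2\ind_{\{|\delta_j|>\tau\}}\big]^{1/2}.
\]
Because $\E V_j\le\Var X\le nL^2$, it follows from \eqref{eq:trunc} that the last product has expectation at most $CL^2/n$. Lemma~\ref{lem:A} now gives
\[
\frac{r-2}{r-1}\,\beta_j\le\beta_{j+1}+CL\alpha_j+\frac{CL^2}r\le\beta_{j+1}+\frac{CLKr^2}{m^3}.
\]
Thus $\beta_j/(r-1)\le\beta_{j+1}/(r-2)+CLKr/m^3$. Summing up to $j=k-1$ yields
\[
\frac{\beta_j}{r-1}\le\frac{16L^2}m+\frac{CLKn^2}{m^3},
\]
which proves the lemma.
\end{proof}

\paragraph{Proof of Theorem~\ref{th:main}}
Let $m=\lceil(K/L)^{2/9}n^{8/9}\rceil$. It suffices to show that the distance is at most $CL\sqrt m$. If $m>n/4$ this is trivial, because \eqref{eq:poincare} bounds the distance by $2\sigma\le2L\sqrt n$. Otherwise $n^{1/9}\ge4$, so that $m\ge4$ and the lemmas apply.

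Let $f$ have three bounded derivatives, and put $\Psi(x,v)=\E f(x+\sqrt vZ)$ for $v\ge0$. Then $\partial_v\Psi=\frac12\partial_x^2\Psi$ and
\[
|\partial_x^2\Psi(x',v')-\partial_x^2\Psi(x,v)|\le\|f'''\|_\infty\big(|x'-x|+|\sqrt{v'}-\sqrt v|\big).
\]
By Taylor's formula, $\Psi(M_{j+1},V_{j+1})-\Psi(M_j,V_j)$ differs from
\[
\delta_j\,\partial_x\Psi(M_j,V_j)+\tfrac12(\delta_j^2+\gamma_j)\,\partial_x^2\Psi(M_j,V_j)
\]
by at most $\|f'''\|_\infty(\rho_j^3+|\gamma_j|\rho_j)$. The displayed expression has mean zero, and $\E\rho_j^3\le CL^3$. Since $|\gamma_j|\le\rho_j(V_j^{1/2}+V_{j+1}^{1/2})$, Lemma~\ref{lem:B} and \eqref{eq:trunc} give
\[
\E[|\gamma_j|\rho_j]\le\tau\,\E|\gamma_j|+2L\sqrt n\;\E\big[\rho_j^4\ind_{\{\rho_j>\tau\}}\big]^{1/2}\le CL^2K(n/m)^3 .
\]
We have $M_k=X$ and $V_k=0$. Summing over $j$, we obtain
\[
\big|\E f(X)-\E f(M_0+V_0^{1/2}Z)\big|\le C\|f'''\|_\infty L^2Kn^4/m^3 .
\]
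Now let $f$ be 1-Lipschitz and let $\eta=L\sqrt m$. The function $f_\eta(x)=\E f(x+\eta Z)$ satisfies $|f-f_\eta|\le\eta$ and $\|f_\eta'''\|_\infty\le C/\eta^2$. Hence
\[
d_W(X-\E X,V_0^{1/2}Z)\le2L\sqrt m+CKn^4/m^4\le CL\sqrt m,
\]
by the choice of $m$. Finally, by Lemma~\ref{lem:thin}, both $d_W(T-\E T,X-\E X)$ and $|\sigma-V_0^{1/2}|$ are at most $L\sqrt{5m}$.
\hfill$\Box$

\bigskip
The remaining two theorems require moment bounds for
\[
\Gamma(s)=\sum_{i\in s}\{D_iT(s)\}^2,\qquad\Delta(s)=\sum_{i\in s}D_iT(s).
\]

\begin{lemma}
\label{lem:Gamma}
If $T$ is $K$-stable, then $\Var\Gamma\le CnK^4$, $\Var\Delta\le CnK^2$ and $\|T-\E T\|_4^2\le9\|\Gamma\|_2$.
\end{lemma}

\begin{proof}
Let $d=(D_iT(S))_{i\in S}$ and $\mathbf D=(D_{ij}T(S))_{i,j\in S}$. For distinct $i,j\in S$ we have $D_iT(S\setminus\{j\})=d_i-\mathbf D_{ij}$. Hence
\[
D_j\Gamma(S)=d_j^2+2(\mathbf Dd)_j-\sum_i\mathbf D_{ij}^2,\qquad
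D_j\Delta(S)=d_j+\sum_i\mathbf D_{ij}.
\]
The sums of squares over $j\in S$ are at most $Cn(a^4+b^4)$ and $2n(a^2+c^2)$, respectively. The first two claims follow from \eqref{eq:poincare}.

For the third, assume that $\E T=0$. We have $D_j(T^2)(S)=2Td_j-d_j^2$. Applying \eqref{eq:poincare} to $T^2$ and to $T$ gives
\[
\E T^4\le8\,\E[T^2\Gamma]+2\,\E\Gamma^2+(\E\Gamma)^2\le8\|T\|_4^2\|\Gamma\|_2+3\|\Gamma\|_2^2 .
\]
Solving this quadratic inequality proves the claim.
\end{proof}

\paragraph{Proof of Theorem~\ref{th:jack}}
We have $\widehat V=n\Var(T(R_{n-1})\mid S)$. By \eqref{eq:dual}, $\E\widehat V\ge\Var T(R_{n-1})$. Since $\|T-T(R_{n-1})\|_2\le L$, the first inequality follows.

Next, $\widehat V=\Gamma-\Delta^2/n$ and $\|\Delta\|_2\le nK$. By Lemma~\ref{lem:Gamma},
\[
\E|\Delta^2-(\E\Delta)^2|\le2\|\Delta\|_2(\Var\Delta)^{1/2}\le Cn^{3/2}K^2 .
\]
Together with the bound on $\Var\Gamma$, this gives the second inequality. Under the last assumption of the theorem it follows that $\widehat V/\sigma^2\ge1-o_{\PP}(1)$. The statement on coverage then follows from Theorem~\ref{th:main}.
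\hfill$\Box$

\paragraph{Proof of Theorem~\ref{th:FCLT}}
The quantities $a$, $b$ and $c$ are seminorms in $T$. So any fixed linear combination of the $T_B$ is $O(K)$-stable. By Theorem~\ref{th:main}, every linear combination of values of $\mathbb X_N$ is within distance $O(Kn^{-1/18})=o(1)$ of the centered normal law with the same variance. With (W3) and the Cram\'er--Wold device, the finite dimensional distributions converge.

For tightness, label the units so that $y_1\le\cdots\le y_N$. For $u\in[0,1]$ let
\[
B_u=\{i:\pi_1+\cdots+\pi_i\le nu\},\qquad \mathbb W(u)=n^{-1/2}(T_{B_u}-\E T_{B_u}).
\]
Then $\mathbb X_N=\mathbb W\circ\Pi_N$. Let $\nu^*$ be the integer with $n^{2/3}\le2^{\nu^*}<2n^{2/3}$. For a dyadic interval $[u,v]$ of length $2^{-\nu}$ with $\nu\le\nu^*$, the set $B=B_v\setminus B_u$ satisfies $\pi(B)\le n2^{-\nu}+1\le2n2^{-\nu}$ for large $n$. Lemma~\ref{lem:Gamma}, applied to $T_B$, and (W2) give
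\[
\E\{\mathbb W(v)-\mathbb W(u)\}^4\le C'(2^{-2\theta\nu}+K^4/n),
\]
where $C'$ only depends on $K_0$ and $\theta$. So the largest increment over dyadic intervals of level $\nu$ has expectation at most a constant times
\[
2^{-(2\theta-1)\nu/4}+Kn^{-1/12}.
\]
The sum over $\nu_0\le\nu\le\nu^*$ is $O(2^{-(2\theta-1)\nu_0/4})+o(1)$.

Within an interval of level $\nu^*$, the oscillation of $u\mapsto T_{B_u}$ is at most $|S\cap B|\max_{i\in S}|w_i(S)|$. By \eqref{eq:NA} with $p=q$, the maximum of $|S\cap B|$ over these intervals has $L^q$ norm $O(n^{1/3})$. Hence the largest oscillation of $\mathbb W$ within them has expectation $O(Kn^{-1/6})=o(1)$.

Chaining along the dyadic points shows that $\mathbb W$ is asymptotically uniformly equicontinuous in probability. If $\Pi$ is the uniform limit of $\Pi_N$, the same holds for $\mathbb X_N$ with respect to the totally bounded semimetric $|\Pi(s)-\Pi(t)|$. The theorem follows from Theorems~1.5.4 and~1.5.7 in~\cite{VW}.
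\hfill$\Box$

\paragraph{Proof of Proposition~\ref{prop:local}}
On subsets of $S$, the contribution of unit $i$ to $T$ is bounded by $\ind_{\{i\in S\}}+\pi_i$, and it only depends on the units in $\cN_i$. Hence, for $R\subset S$ and $j\in S$, both $|D_jT(R)|$ and $\sum_{j'\in S}|D_{jj'}T(R)|$ are at most
\[
4\sum_{i\in\cN_j^*}(\ind_{\{i\in S\}}+\pi_i)|S\cap\cN_i|
\le4|S\cap\cN_j^*|\max_{i\in S}|S\cap\cN_i|+4\sum_{i\in\cN_j^*}\pi_i|S\cap\cN_i| .
\]
The operator norm of a symmetric matrix is at most its largest absolute row sum. So the maximum of this bound over $j\in S$ dominates $a(R)$ and $b(R)$.

For nonnegative variables $W_j$ and $p\ge q$,
\[
\Big\|\max_{j\in S}W_j\Big\|_p\le\Big(\sum_j\pi_j\,\E[W_j^p\mid j\in S]\Big)^{1/p}\le e\max_j\E[W_j^p\mid j\in S]^{1/p}.
\]
By (P2), the first bound in \eqref{eq:NA} remains valid given $j\in S$. Part (i) follows from the inequalities of H\"older and Minkowski.

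In part (ii), condition (W1) follows from part (i). If the weights are bounded by $w$, then $|D_jT_B(S)|\le2w|S\cap B\cap\cN_j^*|$ for $j\in S$. Moreover, by negative association,
\[
\E\sum_{j\in S}|S\cap B\cap\cN_j^*|^2\le\sum_{i\in B}\sum_{j\in\cN_i}\sum_{i'\in\cN_j^*}\PP(i,j,i'\in S)\le\pi(B)(1+\ell)(2+\ell).
\]
This is (W2) with $\theta=1$.
\hfill$\Box$

\paragraph{Proof of Proposition~\ref{prop:reg}}
In this proof constants depend on $\pi_*$. For $i\ne j$ we have $\pi_{ij}\le\pi_i\pi_j$, and $\sum_{j\ne i}(\pi_i\pi_j-\pi_{ij})=\pi_i(1-\pi_i)$ because the size is fixed. So $\sum_j|\pi_{ij}^{-1}-(\pi_i\pi_j)^{-1}|=O(1)$. As $|H_{ij}|\le1$, the quantities $a$ and $b$ are bounded for $\widetilde t-\widehat t$, and it suffices to treat $\widehat t$.

For $i\ne j$ we have $D_{ij}\widehat t=-H_{ij}(y_i+y_j)/(\pi_i\pi_j)$. Since $\|H\|_{\mathrm{op}}\le1$, this gives $b=O(1)$. Furthermore,
\[
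D_i\widehat t(R)=-\frac1{\pi_i}\sum_{j\in R}\frac{H_{ij}(y_i+y_j)}{\pi_j}+O(1).
\]
For $R=R_k$ the sum has mean $(k/n)\{y_i+(Hy)_i\}$. Its coefficients have bounded Euclidean norm, because $\sum_jH_{ij}^2\le1$. By \eqref{eq:NA}, applied to $R_k$, its deviation from the mean has $L^q$ norm $O(\sqrt q)$. Taking the maximum over $i\le N\le n/\pi_*$ only costs a constant factor.
\hfill$\Box$

\paragraph{Proof of Proposition~\ref{prop:cal}}
Evaluate all quantities at $s=R$. Put $\widetilde g_i=g_i\sqrt{n/(N\pi_i)}$ and $\widetilde e_i=e_i\sqrt{n/(N\pi_i)}$, and let
\[
\omega=\max_{i\in S}|\widetilde g_i|\max_{i\in S}|\widetilde e_i|\le\lambda^{-1}\max_{i\in S}|g_i|\max_{i\in S}|e_i| .
\]
Let $\varepsilon_i=1$ for $i\notin R$ and $\varepsilon_i=-1$ for $i\in R$. The quantity $(N/n)T(s)$ is the Schur complement of $\mathbf M$ in
\[
\begin{pmatrix}0&-\sum_{j\in U}x_j^t\\0&\Lambda\end{pmatrix}
+\sum_{i\in s}\frac1{\pi_i}\begin{pmatrix}1\\x_i\end{pmatrix}\begin{pmatrix}y_i\\x_i\end{pmatrix}^t .
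\]
Block elimination at $s=R$ replaces the entries $1$ and $y_i$ by $g_i$ and $e_i$. Woodbury's identity then gives, for $B\subset S$,
\[
T(R\,\triangle\,B)-T(R)=\widetilde g_B^{\,t}\big(\operatorname{diag}(\varepsilon_B)+\mathbf H_{BB}\big)^{-1}\widetilde e_B .
\]
The assumption on $\Lambda$ implies $|\mathbf H_{ij}|\le1/4$, so $u_i=\varepsilon_i+\mathbf H_{ii}$ satisfies $3/4\le|u_i|\le5/4$. Taking $B=\{i\}$ gives $a(R)\le C\omega$. Taking $B=\{i,j\}$ gives
\[
\varepsilon_i\varepsilon_jD_{ij}T(R)=-\mathbf H_{ij}\frac{\widetilde g_i\widetilde e_j+\widetilde g_j\widetilde e_i}{u_iu_j}+O(\omega\mathbf H_{ij}^2),\qquad i\ne j .
\]
The main term comes from the off-diagonal part of $\mathbf H$ by multiplication with diagonal matrices, so its operator norm is at most $C\omega h$. The remainder has absolute row sums at most $C\omega h$, because $\sum_j\mathbf H_{ij}^2\le h\mathbf H_{ii}$.
\hfill$\Box$

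\begin{thebibliography}{ALOV24}

\bibitem[AASV21]{AASV} Y.~Alimohammadi, N.~Anari, K.~Shiragur, and T.-D. Vuong. Fractionally log-concave and sector-stable polynomials: counting planar matchings and more. In \emph{Proc. STOC}, 2021.

\bibitem[ALOV24]{ALOV} N.~Anari, K.~Liu, S.~Oveis Gharan, and C.~Vinzant. Log-concave polynomials II: high-dimensional walks and an FPRAS for counting bases of a matroid. \emph{Ann. of Math.}, 199, 2024.

\bibitem[BBL09]{BBL} J.~Borcea, P.~Br\"and\'en, and T.~M. Liggett. Negative dependence and the geometry of polynomials. \emph{J. Amer. Math. Soc.}, 22, 2009.

\bibitem[BCC17]{BCC} P.~Bertail, E.~Chautru, and S.~Cl\'emen\c{c}on. Empirical processes in survey sampling with (conditional) Poisson designs. \emph{Scand. J. Stat.}, 44, 2017.

\bibitem[Ber98]{Berger} Y.~G. Berger. Rate of convergence to normal distribution for the Horvitz--Thompson estimator. \emph{J. Statist. Plann. Inference}, 67, 1998.

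\bibitem[BJ12]{BJ} P.~Br\"and\'en and J.~Jonasson. Negative dependence in sampling. \emph{Scand. J. Stat.}, 39, 2012.

\bibitem[BLR17]{BLR} H.~Boistard, H.~P. Lopuha\"a, and A.~Ruiz-Gazen. Functional central limit theorems for single-stage sampling designs. \emph{Ann. Statist.}, 45, 2017.

\bibitem[Bol82]{Bol} E.~Bolthausen. Exact convergence rates in some martingale central limit theorems. \emph{Ann. Probab.}, 10, 1982.

\bibitem[BYY19]{BYY} B.~B{\l}aszczyszyn, D.~Yogeshwaran, and J.~E. Yukich. Limit theory for geometric statistics of point processes having fast decay of correlations. \emph{Ann. Probab.}, 47, 2019.

\bibitem[CG22]{CG} G.~Chauvet and C.~Goga. Asymptotic efficiency of the calibration estimator in a high-dimensional data setting. \emph{J. Statist. Plann. Inference}, 217, 2022.

\bibitem[Cha08]{Ch08} S.~Chatterjee. A new method of normal approximation. \emph{Ann. Probab.}, 36, 2008.

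\bibitem[Cha09]{Ch09} S.~Chatterjee. Fluctuations of eigenvalues and second order Poincar\'e inequalities. \emph{Probab. Theory Related Fields}, 143, 2009.

\bibitem[Che26]{Chen} J.~Chen. Low-order inclusion probabilities do not determine asymptotic normality. arXiv:2610.09168, 2026.

\bibitem[CV20]{CV} G.~Chauvet and A.-A. Vall\'ee. Inference for two-stage sampling designs. \emph{J. R. Stat. Soc. Ser. B}, 82, 2020.

\bibitem[DH26]{DH} M.~Dagdoug and D.~Haziza. Machine learning methods for finite population parameter estimation in survey sampling. arXiv:2604.01160, 2026.

\bibitem[DS92]{DS} J.-C. Deville and C.-E. S\"arndal. Calibration estimators in survey sampling. \emph{J. Amer. Statist. Assoc.}, 87, 1992.

\bibitem[ES81]{ES} B.~Efron and C.~Stein. The jackknife estimate of variance. \emph{Ann. Statist.}, 9, 1981.

\bibitem[GLP17]{GLP} S.~Ghosh, T.~M. Liggett, and R.~Pemantle. Multivariate CLT follows from strong Rayleigh property. In \emph{Proc. ANALCO}, 2017.

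\bibitem[Gur09]{Gur} L.~Gurvits. On multivariate Newton-like inequalities. In \emph{Advances in Combinatorial Mathematics}. Springer, 2009.

\bibitem[H\'aj64]{Hajek} J.~H\'ajek. Asymptotic theory of rejective sampling with varying probabilities from a finite population. \emph{Ann. Math. Statist.}, 35, 1964.

\bibitem[HW21]{HW} Q.~Han and J.~A. Wellner. Complex sampling designs: uniform limit theorems and applications. \emph{Ann. Statist.}, 49, 2021.

\bibitem[KR81]{KR} D.~Krewski and J.~N.~K. Rao. Inference from stratified samples: properties of the linearization, jackknife and balanced repeated replication methods. \emph{Ann. Statist.}, 9, 1981.

\bibitem[LPS16]{LPS} G.~Last, G.~Peccati, and M.~Schulte. Normal approximation on Poisson spaces: Mehler's formula, second order Poincar\'e inequalities and stabilization. \emph{Probab. Theory Related Fields}, 165, 2016.

\bibitem[LYW23]{LYW} X.~Lu, F.~Yang, and Y.~Wang. Debiased regression adjustment in completely randomized experiments with moderately high-dimensional covariates. arXiv:2309.02073, 2023.

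\bibitem[MS19]{MS} M.~Michelen and J.~Sahasrabudhe. Central limit theorems and the geometry of polynomials. arXiv:1908.09020, 2019.

\bibitem[Opp18]{Opp} I.~Oppenheim. Local spectral expansion approach to high dimensional expanders part I: descent of spectral gaps. \emph{Discrete Comput. Geom.}, 59, 2018.

\bibitem[PDL19]{PDL} A.~Poinas, B.~Delyon, and F.~Lavancier. Mixing properties and central limit theorem for associated point processes. \emph{Bernoulli}, 25, 2019.

\bibitem[PP14]{PP} R.~Pemantle and Y.~Peres. Concentration of Lipschitz functionals of determinantal and other strong Rayleigh measures. \emph{Combin. Probab. Comput.}, 23, 2014.

\bibitem[vdVW96]{VW} A.~W. van der Vaart and J.~A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.

\bibitem[vZ84]{vZ} W.~R. van Zwet. A Berry--Esseen bound for symmetric statistics. \emph{Z. Wahrsch. Verw. Gebiete}, 66, 1984.

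\end{thebibliography}

\end{document}
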